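\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\DB}{\mathcal{D}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\CCE}{\mathsf{CCE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}

\title{The complexity of greedy de Bruijn sequence constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A greedy construction builds a de Bruijn sequence by looking up the last few symbols in a fixed preference table and appending the best symbol that does not repeat a window. This takes exponential space, but the classical Prefer-1, Prefer-same and Prefer-opposite sequences also have linear-time successor rules. We show that greedy sequences do not have efficient successor rules in general, unless $\mathsf{P}=\PSPACE$: there is one fixed binary table for which finding the bit that follows a given window is $\PSPACE$-hard. More precisely, the problem is complete for the languages decided by uniform comparator circuits of exponential size, and no table is harder. Consequently, all greedy de Bruijn sequences can be generated in polynomial space if and only if all these languages are in $\PSPACE$. The hardness persists for tables that look only at the last symbol. In contrast, a table of that kind has a polynomial-time successor rule whenever it is a Latin square.
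\end{abstract}

%=================================================================
\section{Introduction}

A \emph{de Bruijn sequence} of order $n$ over $\Sigma=\{0,\ldots,k-1\}$ is a cyclic string in which each of the $k^n$ strings of length $n$, called \emph{windows}, occurs once. Some of the oldest constructions are greedy, including Martin's Prefer-1 rule from 1934~\cite{martin} and the Prefer-same rule of Eldert et al.\ from 1958~\cite{eldert}. They are instances of one scheme~\cite{golomb,xie,span}. A \emph{preference table} $P$ of \emph{span} $s\ge1$ assigns a ranking of $\Sigma$ to every \emph{context} in $\Sigma^s$. The same table is used for every order $n>s$.

\begin{framed}
\noindent\textbf{Greedy construction for the table $P$}
\begin{enumerate}
\item Write down a seed of length $n-1$.
\item While possible, look up the last $s$ symbols in $P$ and append the best-ranked symbol that completes a new window.
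\item Delete the seed.
\end{enumerate}
\end{framed}

Appending the worst-ranked symbol to a context and dropping the first symbol defines a map on $\Sigma^s$. We call $P$ \emph{complete} if this map has exactly one cycle. We then fix a context on the cycle, and take as seed the string that runs along the cycle and ends in that context. For every $n>s$ the result is a de Bruijn sequence, denoted $\DB_n(P)$. If the cycle is the fixed point $0^s$, so that the seed is $0^{n-1}$, we say that $P$ is \emph{zero-seeded}. This is the class characterized by Alhakim~\cite{span}. For example, the binary table of span 2 that prefers 0 after $01$, and 1 otherwise, is zero-seeded and gives $\DB_4(P)=1010011110110000$.

The construction remembers every window it has seen, and much work has gone into removing this cost one table at a time. The Prefer-1 sequence and its $k$-ary version have linear-time \emph{successor rules}, which compute the symbol following a given window~\cite{fred,amram}. They also have a concatenation construction~\cite{fm} and polynomial-time ranking and unranking algorithms~\cite{krr}. After more than sixty years, Sala, Sawada and Alhakim~\cite{ssa} found linear-time successor rules for Prefer-same and for Prefer-opposite~\cite{opp}, a table of span one with an exception at a single window. They remark that greedy constructions usually turn out to have efficient counterparts. Other evidence points the same way. There are many further greedy families with simple descriptions~\cite{cef}, and maps are known that carry sequences of this kind onto the Prefer-1 sequence~\cite{rw,jiang}.

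It is therefore natural to ask whether \emph{every} complete table has an efficient successor rule, or at least a construction in polynomial space. We answer the first question negatively, assuming $\mathsf{P}\ne\PSPACE$, and show that the second is equivalent to an open problem in complexity theory. Let $\CCE$ be the class of languages decided by comparator circuits that can be printed in linear space (Section~\ref{sec:cc}). It is the exponential analogue of the class $\mathsf{CC}$, for which stable marriage is complete~\cite{ms,cfl}, and it contains $\mathsf{NSPACE}(n)$.

\begin{framed}
\noindent\textbf{Main result.} For every complete table, the successor problem is in $\CCE$. There is a zero-seeded binary table $P^*$ whose successor problem is $\CCE$-complete, and hence $\PSPACE$-hard, under linear-time reductions that take the majority of three queries.
\end{framed}

\noindent
Under standard assumptions, the sequences $\DB_n(P^*)$ thus have no efficient successor rule, no small feedback circuit, and no efficient ranking or unranking. Without any assumption, their successor rule cannot be computed in time $O(n^{2-\varepsilon})$ on a multitape Turing machine. There is also a hard table of span one over a larger alphabet. On the other hand, we give a polynomial-time successor rule for every complete table of span one that is a Latin square. The binary Prefer-same table is the smallest example.

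The hardness proof rests on the following idea.
\begin{quote}
Every vertex of the de Bruijn graph is a comparator, since the edge that arrives first gets the preferred exit. A finite table can use a reversible machine to wire some of these comparators into an arbitrary circuit, and the rest of the graph need not be understood at all.
\end{quote}
The table $P^*$ is finite but very large, and we make no attempt to minimize it.

We know of no earlier hardness result for a fixed greedy table. In the hardness results for Euler trails in de Bruijn graphs, such as~\cite{bals}, a subgraph and side constraints are part of the input. Two of our tools come from elsewhere. The connection between first-come, first-served dynamics and comparator circuits is familiar from stable marriage~\cite{ms} and from internal diffusion-limited aggregation~\cite{mm}. The reversible simulation is that of Lange, McKenzie and Tapp~\cite{lmt}.

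\medskip
\noindent\textbf{Outline of paper.}
Section~\ref{sec:tours} isolates parts of a graph, called layers, on which a greedy tour can be analyzed separately. Section~\ref{sec:cc} introduces comparator circuits and proves the upper bound. Section~\ref{sec:net} states our embedding result, Proposition~\ref{prop:embed}. Section~\ref{sec:hard} applies it to prove hardness, and Section~\ref{sec:cons} draws the consequences for generation and decoding. Section~\ref{sec:latin} treats Latin tables. The proof of Proposition~\ref{prop:embed} is in Section~\ref{sec:proof}, and Section~\ref{sec:fut} lists open problems.

\medskip
\noindent\textbf{Applications.}
Hardware generation of a de Bruijn sequence needs a small feedback circuit, and position sensing needs an efficient way to locate a window. Our results show that a short greedy description guarantees neither. Alhakim~\cite{span} proposed the least span of a generating table as a measure of the complexity of a de Bruijn sequence. By that measure, the sequences $\DB_n(P^*)$ have bounded complexity.

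%=================================================================
\section{Greedy tours and layers}\label{sec:tours}

An \emph{ordered graph} is a finite directed multigraph with an order of preference on the edges leaving each vertex. A \emph{greedy tour} is an Euler cycle, with a distinguished first edge, that uses the edges leaving each vertex in order of preference. Such tours are also studied as rotor walks~\cite{pddk}.

Let $G_n(P)$ be the de Bruijn graph with vertex set $\Sigma^{n-1}$ and edge set $\Sigma^n$. Each edge goes from its prefix to its suffix, and the edges leaving a vertex are ordered by $P$. If $P$ is complete, then following least preferred edges from any vertex leads to the seed. So these edges contain a spanning in-tree rooted at the seed, and the greedy walk from the seed is an Euler cycle~\cite{best} (see also~\cite[Section~2]{ssa}). The last symbols of its edges spell $\DB_n(P)$. The \emph{rank} of a window is its position in this tour.

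\begin{observation}\label{obs:first}
Of two edges entering the same vertex other than the seed, the one that is traversed first is followed by the more preferred symbol.
\end{observation}

A set of edges is \emph{balanced} if it has equal in-degree and out-degree at every vertex. It is \emph{initial} if, whenever it contains an edge, it contains all more preferred edges with the same tail. The next lemma is a form of the usual argument that a walk in an Eulerian graph can only get stuck where it began.

\begin{lemma}\label{lem:runs}
Let $T$ be a greedy tour of $G$, and let $A$ be an initial balanced set.
\begin{enumerate}
\item Every maximal run of consecutive edges of $A$ in $T$ is a closed walk.
\item Deleting the edges of $A$ from $T$ leaves a greedy tour of $G-A$.
\item The edges of $A$ that precede any given edge outside $A$ form an initial balanced set.
\end{enumerate}
\end{lemma}
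\begin{proof}
Consider a maximal run, and assume that all earlier ones are closed. The edges of $A$ that are unused when the run begins then form a balanced set. If the run ends at a vertex $v$ different from its start, it enters $v$ once more than it leaves $v$. So an edge of $A$ leaving $v$ is still unused. But $T$ continues from $v$ with an edge outside $A$, which is less preferred. This contradiction proves item 1, and the other items follow from it.
\end{proof}

A set $D$ of edges is a \emph{layer} if there is a set $A$, disjoint from $D$, such that both $A$ and $A\cup D$ are initial and balanced. Then $D$ is initial and balanced in $G-A$, so Lemma~\ref{lem:runs} can be applied a second time.

\begin{example}
In the Prefer-1 tour for $n=4$, let $A$ and $D$ be the sets of windows with at least three and with exactly two 1s, respectively. Then $D$ is a layer. The set $A$ is traversed as the single closed run $0111,1111,1110,1101,1011$. Deleting it leaves
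\[
0001,\ \underline{0011,\ 0110,\ 1100,\ 1001},\ 0010,\ \underline{0101,\ 1010},\ 0100,\ 1000,\ 0000,
\]
in which $D$ appears as the two underlined closed runs.
\end{example}

A \emph{subdivision} of an ordered graph replaces its edges by internally disjoint paths and keeps the order at the original vertices. The following is immediate from the definitions.

\begin{observation}\label{obs:layer}
A union of connected components of a layer is a layer. Also, suppose that a subgraph $W$ of $G$ is a subdivision of $G'$, and that the edges outside $W$ form an initial balanced set. Then the subdivided copy of any layer of $G'$ is a layer of $G$.
\end{observation}

%=================================================================
\section{Comparator circuits}\label{sec:cc}

A \emph{comparator circuit} consists of numbered wires, an initial bit for each wire, a sequence of gates, and an output wire. The gate $(i,j)$, where $i\ne j$, replaces the bits on wires $i$ and $j$ by their OR and their AND, respectively. We use two standard constructions.
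\begin{itemize}
\item Applying the gates $(i,j)$ for all $i<j$ in lexicographic order \emph{sorts} the wires, with the 1s first.
\item The \emph{dual} of a circuit complements all initial bits and replaces each gate $(i,j)$ by $(j,i)$. At every step it carries the complementary bits.
\end{itemize}

A language $L$ is in $\CCE$ if some Turing machine with a write-only output tape and linear work space prints, on input $x$, a comparator circuit $C_x$ whose output is 1 if and only if $x\in L$. Such a circuit has size $2^{O(|x|)}$.

Directed reachability reduces in logarithmic space to evaluating a comparator circuit~\cite{ms,cfl}. Applying this to configuration graphs gives
\[
\mathsf{NSPACE}(n)\subseteq\CCE\subseteq\mathsf{DTIME}(2^{O(n)}).
\]
In particular, $\CCE$ contains the $\PSPACE$-complete language of true quantified Boolean formulas. The usual padding argument gives a language $L^*\in\CCE$ to which every language in $\CCE$ reduces in linear time. It consists of the triples $(M,x,0^p)$ such that the machine $M$, on input $x$ and within $p$ bits of work space, prints a circuit with output 1. Throughout, linear time refers to multitape Turing machines.

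Let $\Succ(P)$ be the set of strings $\omega a$ such that $n=|\omega|$ exceeds the span of $P$ and the symbol $a$ follows $\omega$ in $\DB_n(P)$.

\begin{theorem}\label{thm:upper}
For every complete table $P$, we have $\Succ(P)\in\CCE$.
\end{theorem}
\begin{proof}
Let $U_i$ be the set of the first $i$ edges of the tour, where $0\le i\le k^n$. For $i<k^n$, let $d_i(u)$ be the number of edges of $U_i$ entering the vertex $u$, plus one if $u$ is the seed. Then $U_{i+1}$ consists of the $d_i(u)$ most preferred edges leaving each $u$.

Take one wire for each edge, with initial bit 0, and perform the following round repeatedly. For each vertex $u$, sort the $k$ wires that represent $0u,1u,\ldots,(k-1)u$. From now on, let these wires represent the edges leaving $u$, in order of preference. At the seed, include in the sort a fresh wire with initial bit 1, placed last and not used again. After $i$ rounds, the wire representing $\omega$ carries 1 if and only if $\omega\in U_i$. The assignment of wires to edges changes by the same permutation in each round, so the circuit can be printed in space $O(n)$. Its dual tests whether $\omega\notin U_i$.

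Let $\omega'$ be $\omega a$ without its first symbol. Then $\omega a\in\Succ(P)$ if and only if $\omega\in U_i\setminus U_{i-1}$ and $\omega'\in U_{i'}\setminus U_{i'-1}$ for some $1\le i\le k^n$, where $i'=(i\bmod k^n)+1$. This is an OR of ANDs of $4k^n$ tests. Use a separate circuit for each test and combine their outputs with comparator gates.
\end{proof}

%=================================================================
\section{Switching networks in the de Bruijn graph}\label{sec:net}

Let $\pi$ be a length-preserving permutation of the binary strings. The \emph{switching network} $\Net_\ell(\pi)$ is the ordered graph with vertex set $\{0,1\}^\ell$ that has the following edges. Whenever $\pi(vb)=v'b'$ with $b,b'\in\{0,1\}$, there is an edge that leaves $v$ through \emph{port} $b$ and enters $v'$ through port $b'$. At every vertex, the edge leaving through port 1 is preferred. Any ordered graph with all in-degrees and out-degrees equal to two can be described in this way, after adding dummy vertices.

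The next proposition says that a single finite table can realize all the networks of $\pi$.

\begin{proposition}\label{prop:embed}
Suppose that $\pi$ is computable in linear space. There are a zero-seeded binary table $P$ and a constant $c$ such that, for every $\ell\ge1$ and $n=c\ell+1$:
\begin{enumerate}
\item $G_n(P)$ has a layer that is a subdivision of $\Net_\ell(\pi)$;
\item the vertices of $\Net_\ell(\pi)$ correspond to vertices of $G_n(P)$ other than the seed, at which the symbol 1 is preferred;
\item given $v$ and $b$, the last edge of the path that enters $v$ through port $b$ can be computed in linear time.
\end{enumerate}
Except for the statement about the symbol 1, the same holds for a zero-seeded table of span one over some finite alphabet.
\end{proposition}

\noindent The proof is given in Section~\ref{sec:proof}.

%=================================================================
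\section{A preference table with a hard successor}\label{sec:hard}

Proposition~\ref{prop:embed} gives no control over where the tour enters the layer, or how often. We therefore build a network whose behavior does not depend on this.

Fix $L\in\CCE$ and a nonempty input $x$. Place three copies of $C_x$ and three copies of its dual side by side. Exactly half of the wires have initial bit 1. Number the wires $1,\ldots,2J$ so that these come first. Now apply the following gates in order.

\begin{framed}
\noindent\textbf{The closed circuit $K_x$}
\begin{enumerate}
\item The gates of the six circuits.
\item Three \emph{query gates} $g_1,g_2,g_3$. The gate $g_r$ is $(i,j)$, where $i$ is the output wire of the $r$-th copy of $C_x$ and $j$ is the output wire of the $r$-th dual.
\item The gates that sort all $2J$ wires.
\item The \emph{guards} $(J,j)$ for $j=J+1,\ldots,2J$.
\end{enumerate}
Finally, join the end of each wire to its beginning.
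\end{framed}

We regard $K_x$ as an ordered graph. Its vertices are the gates, and its edges are the wire segments between consecutive gates. At a gate $(i,j)$, wire $i$ enters and leaves through port 1, and wire $j$ through port 0. Let $S$ be the set of segments that carry 1 when the circuit is evaluated on its initial bits $1^J0^J$. This is well defined, since the final bits are again $1^J0^J$.

\begin{lemma}\label{lem:closed}
The set $S$ is initial and balanced, and the following hold.
\begin{enumerate}
\item Exactly one edge entering $g_r$ is in $S$. It enters through port 1 if and only if $x\in L$.
\item If an initial balanced set contains the edge leaving some guard through port 1, then it contains $S$. At every guard, this edge is in $S$ and the other outgoing edge is not.
\item Every nonempty walk outside $S$ from a query gate to a query gate passes through a guard.
\end{enumerate}
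\end{lemma}
\begin{proof}
A set of edges is initial and balanced exactly when, at every gate, its indicator function on the outgoing ports 1 and 0 is the OR and the AND of its values on the incoming edges. So $S$ is initial and balanced. Item 1 holds because the dual computes the complement.

Let $U$ be any initial balanced set. After stage 3 its indicator on the wires is $1^i0^{2J-i}$ for some $i$. The guards do not change a sorted sequence, so the indicator is the same at the beginning of the wires. Thus $U$ is the evaluation of the circuit on $1^i0^{2J-i}$. It contains an edge leaving a guard along wire $J$ exactly when $i\ge J$, and then $U\supseteq S$ by monotonicity. For $U=S$ we have $i=J$, so no wire $j>J$ is in $S$ at the guards. This proves item 2.

A walk from a query gate must pass through stage 3 before it can reach a query gate again. If it avoids $S$, it leaves stage 3 on a wire $j>J$. The next gate on that wire is a guard, which proves item 3.
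\end{proof}

\begin{lemma}\label{lem:majority}
Let $T$ be a greedy tour of an ordered graph $G$, and let $D$ be a layer of $G$ that is a subdivision of $K_x$. For at least two of the three query gates, $T$ traverses the entering edge of $S$ before the entering edge of $D-S$.
\end{lemma}
\begin{proof}
Here $S$ also denotes its subdivided copy. A balanced subset of $D$ is a union of whole subdivided edges, so Lemma~\ref{lem:closed} applies to $D$.

Let $A$ be as in the definition of a layer. By Lemma~\ref{lem:runs}, deleting $A$ from $T$ leaves a greedy tour $T'$ of $G-A$, in which $S$ is initial and balanced. Deleting $S$ from $T'$ leaves a greedy tour $T''$ of $G-A-S$, in which $D-S$ is initial and balanced.

Three edges of $D-S$ enter query gates. Let $f$ be the one that is traversed first, and let $f'$ be either of the others. It suffices to show that all of $S$ precedes $f'$.

Consider the maximal run of $D-S$ in $T''$ that contains $f$. If it contains $f'$, then its part after $f$, up to and including $f'$, is a walk from a query gate to a query gate. Otherwise the whole run precedes $f'$, and by Lemma~\ref{lem:runs} it is a closed walk through a query gate. In both cases, item 3 of Lemma~\ref{lem:closed} gives an edge $e\in D-S$ that leaves a guard and is traversed no later than $f'$.

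The edge $e$ uses port 0, so the edge leaving the same guard through port 1 precedes it. By Lemma~\ref{lem:runs} applied to $T'$, the edges of $S$ that precede $e$ form an initial balanced set. By item 2 of Lemma~\ref{lem:closed}, this set is all of $S$.
\end{proof}

\begin{framed}
\begin{theorem}\label{thm:main}
There is a zero-seeded binary table $P^*$ with the following property. For every $L\in\CCE$ there is a linear-time algorithm that maps each input $x$ to three windows of a common length $n=O(|x|)$, such that $x\in L$ if and only if at least two of them are followed by 1 in $\DB_n(P^*)$.

There is also a zero-seeded table $P'$ of span one such that every $L\in\CCE$ is decided in linear time from the successors of six windows of length $O(|x|)$ in the sequences of $P'$.
\end{theorem}
\end{framed}
\begin{proof}
It suffices to treat $L=L^*$. Choose a constant $a$ such that $K_x$ has at most $2^{a|x|}$ gates. Number the gates so that $g_1,g_2,g_3$ come first. Name each gate by the string $x$ followed by its number, written with $a|x|$ bits.

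If $v$ names a gate, let $\pi(vb)=v'b'$, where the wire that leaves $v$ through port $b$ next enters $v'$, through port $b'$. Let $\pi$ fix all other strings. Then $\pi$ is a length-preserving permutation. It is computable in linear space, because $x$ can be read from $v$ and any part of $C_x$ can be recomputed when needed. For $\ell=(a+1)|x|$, the graph $K_x$ is a union of components of $\Net_\ell(\pi)$.

Let $P^*$ be the binary table that Proposition~\ref{prop:embed} gives for $\pi$. By Observation~\ref{obs:layer}, a subdivision of $K_x$ is a layer of $G_n(P^*)$ for $n=c\ell+1$. Let $\omega_r$ be the edge of this layer that enters $g_r$ through port 1. It is computable from $x$ in linear time. By Observation~\ref{obs:first}, $\omega_r$ is followed by 1 exactly when it precedes the other edge entering $g_r$. By Lemma~\ref{lem:majority}, for at least two values of $r$ this happens exactly when $\omega_r\in S$. By Lemma~\ref{lem:closed}, $\omega_r\in S$ exactly when $x\in L$.

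For $P'$, use the table of span one from Proposition~\ref{prop:embed}. Query both edges of the layer that enter each $g_r$, and determine their order by Observation~\ref{obs:first}.
\end{proof}

%=================================================================
\section{Generation and decoding}\label{sec:cons}

We state the consequences for $P^*$. The same proofs apply to $P'$.

\begin{corollary}\label{cor:time}
The sequences $\DB_n(P^*)$ have
\begin{enumerate}
\item no polynomial-time successor rule or ranking algorithm, unless $\mathsf{P}=\PSPACE$;
\item no successor rule computed by circuits of polynomial size, unless $\PSPACE\subseteq\mathsf{P}/\mathrm{poly}$;
\item no polynomial-time unranking algorithm, unless $\mathsf{NP}=\PSPACE$;
\item no successor rule computed in time $O(n^{2-\varepsilon})$ by a multitape Turing machine, for any $\varepsilon>0$.
\end{enumerate}
\end{corollary}
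\begin{proof}
For items 1--3, apply Theorem~\ref{thm:main} to quantified Boolean formulas. By Observation~\ref{obs:first}, each query can be answered by comparing two ranks. Given an unranking algorithm, these ranks can be guessed and verified.

For item 4 we may assume $\varepsilon<1$, and we argue as in~\cite{williams}. Such a rule would put $\mathsf{DSPACE}(n)$ inside $\mathsf{DTIME}(n^{2-\varepsilon})$. Williams~\cite{williams} proved that multitape time $t(n)\ge n$ can be simulated in space $O(\sqrt{t(n)\log t(n)})$. So every language in $\mathsf{DSPACE}(n)$ would be decidable in space $O(n^{1-\varepsilon/3})$, contrary to the space hierarchy theorem.
\end{proof}

An algorithm that prints the whole sequence may keep more information than the current window, as concatenation constructions do~\cite{fm,trees}. The next result covers all such algorithms.

\begin{corollary}\label{cor:space}
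The following are equivalent.
\begin{enumerate}
\item For every complete table $P$, the sequence $\DB_n(P)$ can be generated in space polynomial in $n$.
\item The sequence $\DB_n(P^*)$ can be generated in space polynomial in $n$.
\item $\CCE\subseteq\PSPACE$.
\end{enumerate}
The equivalence also holds with space $2^{o(n)}$ in all three statements. Moreover, if $\DB_n(P^*)$ can be generated in polynomial space with polynomial time per symbol, then every language in $\mathsf{NSPACE}(n)$ can be decided simultaneously in time $2^{O(n)}$ and polynomial space.
\end{corollary}
\begin{proof}
Statement 1 implies statement 2. A generator answers a successor query if we run it while storing its first and its most recent $n$ symbols. So Theorem~\ref{thm:main} shows that statement 2 implies statement 3, and it also gives the last assertion. Given statement 3, Theorem~\ref{thm:upper} provides a successor rule in polynomial space, which we iterate from the first edge of the tour. Since all queries have linear length, the same argument works for space $2^{o(n)}$.
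\end{proof}

The conclusion of the last assertion is the exponential analogue of $\mathsf{NL}\subseteq\mathsf{SC}$, a long-standing open problem (see~\cite{cfl}). We also know of no way to evaluate comparator circuits of size $N$ in space $N^{o(1)}$. If some language in $\CCE$ needs exponential space, then so does $\DB_n(P^*)$, whatever the running time.

%=================================================================
\section{Latin tables}\label{sec:latin}

For a table of span one, write $q\cdot r$ for the $r$-th choice after the symbol $q$, where $1\le r\le k$. Extend this notation to words of choices, read from left to right. The table is \emph{Latin} if $q\mapsto q\cdot r$ is a permutation of $\Sigma$ for each $r$. The hard table $P'$ shows that span one alone does not give an efficient successor rule, but this extra symmetry does.

\begin{theorem}\label{thm:latin}
Every fixed complete Latin table has a successor rule that runs in time $O(n^4)$.
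\end{theorem}
\begin{proof}
Put $N=n-1$. Write a window as $(q,r_1\cdots r_N)$, where $q$ is its first symbol and the $r_i$ are the choices that spell the rest. Define
\[
\rho(q,r_1\cdots r_N)=(q\cdot r_1,\ r_2\cdots r_Nr_1).
\]
Since the table is Latin, $\rho$ is a permutation of the edges. The edge $\rho(e)$ leaves the vertex that $e$ enters. (For Prefer-same, $\rho$ is the pure run-length register of~\cite{ssa}.) We have $\rho^N(q,w)=(q\cdot w,w)$, so each cycle of $\rho$ has at most $kN$ edges. The \emph{weight} $\sum r_i$ is constant on each cycle. An \emph{elder} of an edge is a more preferred edge with the same tail. It is obtained by decreasing $r_N$, and so has smaller weight.

\smallskip
\noindent\emph{The tour is a depth-first search.}
The procedure $\textsc{Visit}(e)$ enters the cycle of $e$ and runs through its edges $f=e,\rho(e),\ldots$. For each $f$, it considers the elders $f'$ of $f$ in order of preference, and calls $\textsc{Visit}(f')$ if the cycle of $f'$ has not been entered. Then it outputs $f$.

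Weights decrease along the stack of calls. So if the cycle of $f'$ has been entered, it has already been output completely. Hence every edge is output after all its elders. Start with the least preferred edge leaving the seed. The output is then a closed walk that respects the preferences and uses all edges leaving the seed. It is therefore the greedy tour.

Say that a cycle $Z$ is \emph{below} a cycle $C$ if $Z$ can be reached from $C$ by passing zero or more times to the cycle of an elder. When a call finishes, all cycles below its cycle have been output. Suppose that $Z\ne C$ is below $C$ and has not been entered when $C$ is entered. Let $f'$ be the first elder considered by this call such that $Z$ is below the cycle of $f'$. The earlier subcalls do not enter $Z$, so they do not enter the cycle of $f'$. Thus $\textsc{Visit}(f')$ is called, and $Z$ is entered during that call. This is the usual way to locate a vertex in a depth-first search of an acyclic graph; compare~\cite{dtk}.

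The stack has depth $O(n)$, and each call considers $O(n)$ elders. So $O(n^2)$ tests of the relation ``below'' determine the stack at the moment when a given edge is output. Comparing two such stacks tells which edge comes first. The order of the $k$ edges entering a vertex then determines their successors. It remains to carry out one test in time $O(n^2)$.

\smallskip
\noindent\emph{Testing the relation.}
Fix an edge $(p,w)$. Let $X$ be the smallest set that contains $(p,w)$ and is closed under $\rho^N$ and under decreasing any one choice. Decreasing $r_i$ is the same as applying $\rho^{i-N}$, passing to an elder, and applying $\rho^{N-i}$. Also, every edge on a cycle that meets $X$ has the form $\rho^{i-N}(e)$ with $e\in X$ and $1\le i\le N$. It follows that the cycles below the cycle of $(p,w)$ are exactly those that meet $X$.

By definition, $(q,v)\in X$ if and only if there are $j\ge0$ and words $u_1,\ldots,u_j$ with
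\[
w\ge u_1\ge\cdots\ge u_j\ge v
\qquad\text{and}\qquad
q=p\cdot u_1u_2\cdots u_j,
\]
where words are compared letter by letter. If two of the symbols $p_i=p\cdot u_1\cdots u_i$, $0\le i\le j$, coincide, the words between them can be omitted. So we may take $j<k$. Try all choices of $j$ and of the $p_i$. For each, scan the $N$ positions from left to right, maintaining the set of $j$-tuples of symbols that can be reached from $(p_0,\ldots,p_{j-1})$ with the inequalities satisfied so far. Accept if $(p_1,\ldots,p_j)$ is reached at the end. For fixed $k$ this takes time $O(n)$. Repeating it for each edge of $Z$ completes the test.
\end{proof}

%=================================================================
\section{Proof of Proposition~\ref{prop:embed}}\label{sec:proof}

\begin{framed}
\noindent\textbf{Outline of the steps}
\begin{enumerate}
\item Compute $\pi$ with a reversible machine on a circular tape.
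\item Simulate the machine by repeatedly permuting the first two letters of a word and rotating it.
\item Build a fixed ordered graph $H$ whose long walks contain $\Net_\ell(\pi)$ as a layer.
\item Realize the walks of $H$ by a table of span one, and by a binary table.
\end{enumerate}
\end{framed}

\subsection{A reversible machine}

A \emph{reversible machine} has a finite set $Q$ of states, a finite tape alphabet $\Lambda$, a direction $d(q)\in\{-1,0,1\}$ for each state, and an injective partial map $\tau:Q\times\Lambda\to Q\times\Lambda$. If it scans $a$ in state $q$ and $\tau(q,a)=(q',a')$, then it writes $a'$, enters $q'$, and moves by $d(q')$. This format is taken from~\cite{ko}. Our tapes are circular and contain one marker $\#$.

The next lemma is the simulation of Lange, McKenzie and Tapp~\cite{lmt}. We include a proof because we need its exact form.

\begin{lemma}\label{lem:rev}
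There is a reversible machine, with $d(q)\ne0$ for all $q$, that has two states $h_0,h_1$ of direction $-1$ with the following property. Let $v$ be a nonempty binary string and let $\pi(vb)=v'b'$. Start the machine in state $h_b$, scanning $\#$ on the tape $\#v$. Then the next time it is in $h_0$ or $h_1$, it is in state $h_{b'}$, scanning $\#$ on the tape $\#v'$.
\end{lemma}
\begin{proof}
By tape compression, there is an ordinary deterministic machine with the following properties.
\begin{itemize}
\item Each instruction either rewrites the scanned symbol without moving, or moves one cell regardless of the scanned symbol. No instruction creates or erases $\#$.
\item No instruction enters the states $s_0,s_1$, and none leaves the states $f_0,f_1$.
\item From the \emph{start configuration} that has state $s_b$ and scans $\#$ on the tape $\#v$, the machine reaches the \emph{final configuration} that has state $f_{b'}$ and scans $\#$ on the tape $\#v'$. Here $v'b'=\pi(vb)$ if $v$ is binary, and $v'b'=vb$ if $v$ contains other symbols.
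\end{itemize}
So start configurations are mapped bijectively to final configurations. Add two \emph{restart} instructions $Z_0,Z_1$, where $Z_b$ changes the state $f_b$ to $s_b$ when $\#$ is scanned.

Form a graph on the configurations of a given tape length, with one edge for each application of an instruction. Each instruction can be undone in at most one way. So the edge ends at a configuration with state $p$ and scanned symbol $a$ are indexed by a set $E(p,a)$ that depends only on $p$ and $a$. It contains $(Z,\pout)$ for the instruction $Z$ that applies there, if there is one. It contains $(Z,\pin)$ for each rewriting instruction $Z$ with result $(p,a)$, and for each moving instruction $Z$ that enters $p$. Fix a cyclic permutation $\sigma_{p,a}$ of each $E(p,a)$.

The states of the new machine are the pairs $(Z,\pin)$ and $(Z,\pout)$. Each pair determines the corresponding old state $p$. In state $e\in E(p,a)$, scanning $a$, the machine selects the end $e'=\sigma_{p,a}(e)$ and crosses that edge. That is, it executes or undoes the instruction, and enters the state naming the opposite end. The new state determines the movement. Together with the written symbol it also determines $e'$, $p$ and $a$, and hence $e$. So the machine is reversible.

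Let $h_b=(Z_b,\pin)$. Consider the component of a start configuration after the restart edges are removed. Each configuration has at most one outgoing edge, so this component is a tree directed towards its final configuration. By bijectivity, it contains no other start configuration. Thus exactly two restart ends are attached to it: $(Z_b,\pin)$ at the start and $(Z_{b'},\pout)$ at the root. Repeatedly selecting the next end and crossing its edge walks around the tree, and meets every end before returning to the first. So the first restart end selected is $(Z_{b'},\pout)$. Crossing it leads to state $h_{b'}$ on the tape $\#v'$, as required.

Finally, for each state $q$ with $d(q)=0$, add a state $q^\circ$ of direction $+1$. Redirect the transitions entering $q$ to $q^\circ$, set $\tau(q^\circ,a)=(q,a)$ for all $a$, and change $d(q)$ to $-1$. This preserves reversibility and replaces each stationary step by a step right and a step left. It applies in particular to $h_0$ and $h_1$.
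\end{proof}

\subsection{Sweeping the tape}

Let $\Gamma$ be the disjoint union of $Q$ and $\Lambda$. Write a configuration as a cyclic word over $\Gamma$ by inserting the state $q$ next to the scanned symbol $a$. We write $qa$ if $d(q)=+1$ and $aq$ if $d(q)=-1$, and call this the \emph{active pair}. If $\tau(q,a)=(q',a')$, one step replaces the active pair by $a'q'$ when $d(q')=+1$, and by $q'a'$ when $d(q')=-1$.

These replacements, together with the identity on pairs of tape symbols, form an injective partial map on $\Gamma^2$. Extend it to a permutation $\varphi$ of $\Gamma^2$. A \emph{sweep step} is the map
\[
\gamma_1\gamma_2\gamma_3\cdots\gamma_{\ell+2}\ \longmapsto\ \gamma_2'\gamma_3\cdots\gamma_{\ell+2}\gamma_1',
\qquad\text{where }\gamma_1'\gamma_2'=\varphi(\gamma_1\gamma_2).
\]
We say that it \emph{emits} $\gamma_1'$.

\begin{claim}\label{cl:sweep}
Let $\pi(vb)=v'b'$, and apply sweep steps to $v\#h_b$. The first step that emits $h_0$ or $h_1$ produces $v'\#h_{b'}$.
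\end{claim}
\begin{proof}
We maintain the invariant that the state letter $q$ is in the first position if and only if $d(q)=+1$. It holds for $v\#h_b$. If the state letter is in position 3 or later, the step is a rotation that emits a tape symbol. Otherwise the invariant shows that the first two letters are the active pair, so the step performs one move of the machine. The new state $q'$ lands in the first position if $d(q')=+1$. It is emitted, and lands in the last position, if $d(q')=-1$. So the invariant is preserved, and $h_0$ or $h_1$ is emitted exactly when the machine enters it. Now apply Lemma~\ref{lem:rev}.
\end{proof}

\subsection{A twisted de Bruijn graph}

Identify $\Gamma$ with $\{1,\ldots,M\}$ and put $m=2M+3$. Encode each letter by the $m$-bit \emph{block}
\[
\enc(\gamma)=110\,y_10\,y_20\cdots y_M0,
\]
where $y_\delta=1$ exactly when $\delta=\gamma$, or when $\gamma=h_1$ and $\delta=h_0$. We use two properties, in which $\le$ denotes bitwise comparison.
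\begin{itemize}
\item[(E1)] In a cyclic concatenation of blocks, $11$ occurs exactly at the beginning of each block.
\item[(E2)] The only distinct comparable blocks are $\enc(h_0)\le\enc(h_1)$. They differ in a single position $\mu$, and $1<\mu<m$.
\end{itemize}
Let $\Phi$ be the permutation of $\{0,1\}^{2m}$ that maps $\enc(\gamma\delta)$ to $\enc(\varphi(\gamma\delta))$ and fixes all other strings.

The ordered graph $H$ has vertex set $\{0,1\}^{2m-1}$ and edge set $\{0,1\}^{2m}$. The edge $e$ goes from the first $2m-1$ bits of $e$ to the last $2m-1$ bits of $\Phi(e)$. Let $\pout(e)$ be the last bit of $e$, and let $\pin(e)$ be the first bit of $\Phi(e)$. An edge is determined by its tail and $\pout(e)$, and also by its head and $\pin(e)$. Edges with $\pout(e)=1$ are preferred. The edge $z=0^{2m}$ is a loop with $\pin(z)=\pout(z)=0$.

\begin{claim}\label{cl:root}
Following edges with $\pout(e)=0$ from any vertex of $H$ leads to $z$.
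\end{claim}
\begin{proof}
As long as the current edge is not a pair of blocks, the next edge is obtained by shifting in a 0. Suppose that some edge $e$ is a pair of blocks. Each later edge is then a proper suffix of $\Phi(e)$ padded with zeros. Indeed, such a string contains $11$ at most once, so it is not a pair of blocks. In both cases we reach $z$.
\end{proof}

Put $N=\ell m+1$. Let $H^N$ be the ordered graph whose edges are the walks $e_1\cdots e_N$ in $H$. Such an edge goes from $e_1\cdots e_{N-1}$ to $e_2\cdots e_N$, and it is preferred if $\pout(e_N)=1$.

\begin{lemma}\label{lem:twist}
The graph $H^N$ has a layer that is a subdivision of $\Net_\ell(\pi)$. The walk that corresponds to a vertex $v$ is not $z^{N-1}$, and it is computable from $v$ in linear time. The path that enters $v$ through port $b$ ends with the edge $e_1\cdots e_N$ of $H^N$ that enters this walk and has $\pin(e_1)=b$.
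\end{lemma}
\begin{proof}
Represent a walk $e_1e_2\cdots$ by the string $e_1\pout(e_2)\pout(e_3)\cdots$. A finite transducer converts between the two forms. The edges of $H^N$ become all binary strings $w$ of length $(\ell+2)m$. Let $\Psi(w)$ be the result of applying $\Phi$ to the first $2m$ bits of $w$. The tail of $w$ is $w$ without its last bit, and the head is $\Psi(w)$ without its first bit.

Let $\rot$ move the first bit of a string to the end, and put $\rho=\rot\circ\Psi$. Then $\rho$ is a permutation of the edges, and $\rho(w)$ leaves the head of $w$. So every $\rho$-invariant set is balanced. Note that the last bit of $\rho(w)$ is $\pin(e_1)$.

\smallskip
\noindent\emph{Two invariant sets.}
Let $V$ be the set of all rotations of concatenations of $\ell+2$ blocks, and let
\[
R=\{w: w\le w'\text{ for some }w'\in V\}.
\]
Both sets are invariant under $\rot$. Suppose that $w\le w'\in V$ and $\Psi(w)\ne w$. Then $w$ begins with two blocks, so $w'$ begins with $11$. By (E1), $w'$ is an unrotated concatenation. Replace its first two blocks by those of $\Psi(w)$. The result is in $V$ and is at least $\Psi(w)$, with equality if $w=w'$. Hence $R$ and $V$ are invariant under $\Psi$, and therefore under $\rho$.

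Let $A$ be the complement of $R$. It is balanced. It is also initial, since $u1\in R$ implies $u0\in R$.

Call an edge of $V$ \emph{critical} if its last bit is bit $\mu$ of a block $\enc(h_0)$ or $\enc(h_1)$, reading the string cyclically. Flipping the last bit of a critical edge gives another critical edge. Conversely, suppose that $u0\in V$ and $u1\le w'\in V$. By (E1), the blocks of $u0$ and $w'$ occupy the same positions. They differ in the last bit, so (E2) shows that $u0$ is critical. We conclude that
\begin{equation}\label{eq:crit}
\text{if $u0\in V$, then either $u1\in A$, or $u0$ and $u1$ are both critical.}
\end{equation}
In particular, the tail of a noncritical edge of $V$ has exactly one outgoing edge in $V$. By balance, it also has exactly one incoming edge in $V$.

\smallskip
\noindent\emph{The network.}
Let $w$ be the encoding of a word over $\Gamma$. By (E1), $\Psi$ fixes every member of $V$ that does not start at the beginning of a block. So $\rho^i(w)=\rot^i(\Psi(w))$ for $1\le i\le m$. Thus $\rho^m$ performs one sweep step. Among these $m$ edges, $\rho^i(w)$ is critical exactly when $i=\mu$ and the step emits $h_0$ or $h_1$.

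For $v\in\{0,1\}^\ell$ and $b\in\{0,1\}$, consider the critical edge
\[
\rot^\mu(\enc(h_b\,v\,\#))=u(v)\,b.
\]
Its tail $u(v)$ does not depend on $b$. It is nonzero, it determines $v$, and it is computable in linear time. Applying $\rho^{m-\mu}$ to this edge gives $\enc(v\#h_b)$, with no critical edge on the way. By Claim~\ref{cl:sweep}, the next critical edge on the $\rho$-orbit of $u(v)b$ is therefore $u(v')b'$, where $v'b'=\pi(vb)$.

Let $D$ be the union of the orbits of all the edges $u(v)b$. These are the only critical edges in $D$. Cut the orbits just before each of them. The interior vertices of the pieces have in-degree and out-degree one in $V$, so the pieces are internally disjoint paths. They form a subdivision of $\Net_\ell(\pi)$. The last edge $w$ of the path that enters $v'$ through port $b'$ satisfies $\rho(w)=u(v')b'$, so it has $\pin(e_1)=b'$.

Finally, $D$ is balanced and disjoint from $A$, and $A\cup D$ is initial by~\eqref{eq:crit}. So $D$ is a layer.
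\end{proof}

\subsection{A table of span one}

Take the edges of $H$ as the alphabet, with $z$ as the symbol 0. After the symbol $e$, rank last the two edges that leave the head of $e$, in their order in $H$. Rank the other symbols arbitrarily. By Claim~\ref{cl:root}, this table $P$ is zero-seeded.

The windows of length $N$ that are walks in $H$ form a copy of $H^N$ in $G_N(P)$. The remaining edges form an initial balanced set. So Lemma~\ref{lem:twist} and Observation~\ref{obs:layer} prove the last statement of Proposition~\ref{prop:embed}, with $c=m$.

\subsection{A binary table}

Put $t=4m+7$. Give each edge of $H$ a \emph{codeword} of length $t$. Let $\kappa(z)=0^t$, and for $e=x_1\cdots x_{2m}\ne z$ let
\[
\kappa(e)=\pout(e)\ 0\,111\,0\ x_10\,x_20\cdots x_{2m}0\ \pin(e).
\]
Every codeword begins with $\pout(e)$ and ends with $\pin(e)$. The \emph{code} of a walk is the concatenation of its codewords. A string is \emph{legal} if it is a substring of the code of a walk.

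\begin{claim}\label{cl:parse}
A nonzero legal string $y$ of length at least $2t$ determines the positions of the codeword boundaries, and all the edges whose codewords it meets.
\end{claim}
\begin{proof}
In a code, $111$ occurs only in positions 3--5 of a codeword. So if $y$ contains $111$, the boundaries are determined.

Otherwise, every parsing has the form $y=\alpha\,\kappa(z)^i\beta$ with $i\ge1$ and $|\alpha|,|\beta|<t$. An edge other than $z$ that precedes $z$ in a walk has $\pin(e)=1$, and one that follows $z$ has $\pout(e)=1$. So $\alpha$ contains no 1 or ends with 1, and $\beta$ contains no 1 or begins with 1. Hence $y$ has exactly one maximal run of at least $t$ zeros. Since $y$ is nonzero, at least one end of this run is adjacent to a 1, and every such end is a boundary.

Given the boundaries, the complete codewords in $y$ determine their edges, and there is at least one of them. A partial codeword at the left end shows $\pin(e)$, and the head of $e$ is known. A partial codeword at the right end shows $\pout(e)$, and the tail of $e$ is known. So these edges are determined too.
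\end{proof}

The binary table has span $s=2t$. Claim~\ref{cl:parse} shows that it is well defined.

\begin{framed}
\noindent\textbf{The binary table $P$}
\begin{itemize}
\item If the context is legal and nonzero, and ends strictly inside a codeword, rank the next bit of that codeword last.
\item In every other context, prefer 1.
\end{itemize}
\end{framed}

\begin{claim}\label{cl:forced}
Consider a bit in the code of a walk that is preceded by at least $s$ bits. If it begins a codeword, then its context prefers 1. Otherwise it is the least preferred bit of its context.
\end{claim}
\begin{proof}
For a nonzero context this is the definition of $P$. The context $0^s$ prefers 1. If it ends strictly inside a codeword, then the previous edge is $z$ and the current edge has $\pout(e)=0$. So the current edge is $z$, and the next bit is 0.
\end{proof}

Starting from a legal context, the least preferred bits therefore finish the current codeword and then follow edges with $\pout(e)=0$. By Claim~\ref{cl:root}, they reach the context $0^s$ and stay there. Starting from an illegal context, they are all 0 until the context becomes legal, which happens at $0^s$ at the latest. So $P$ is zero-seeded.

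Let $n=(N-1)t+1=mt\ell+1$, and note that $n-1\ge s$. For a walk $\xi=e_1\cdots e_N$, the substrings of length $n$ of its code form a walk with $t$ edges in $G_n(P)$. It goes from the code of $e_1\cdots e_{N-1}$ to the code of $e_2\cdots e_N$. Each of its edges and interior vertices contains the last bit of $\kappa(e_1)$, all the middle codewords, and the first bit of $\kappa(e_N)$.

If $\xi\ne z^N$, all these strings are nonzero. Indeed, either a middle edge differs from $z$, or $\pin(e_1)=1$, or $\pout(e_N)=1$. By Claim~\ref{cl:parse}, each of them determines $\xi$ and its own offset in the code. If $\xi=z^N$, we use just the loop $0^n$. The resulting paths thus form a subgraph $W$ of $G_n(P)$ that is a subdivision of $H^N$.

By Claim~\ref{cl:forced}, the symbol 1 is preferred at the original vertices, in agreement with the order of $H^N$. At each interior vertex, $W$ uses the least preferred edge. Hence the edges outside $W$ form an initial set. This set is balanced, because $W$ and $G_n(P)$ are.

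Lemma~\ref{lem:twist} and Observation~\ref{obs:layer} now give the required layer, with $c=mt$. The vertex $v$ of $\Net_\ell(\pi)$ corresponds to the code $\theta(v)$ of the walk $u(v)$. This string is nonzero and is computable in linear time. The path that enters $v$ through port $b$ ends with the edge $b\,\theta(v)$. This completes the proof of Proposition~\ref{prop:embed}. \qed

\begin{remark}
The illegal contexts were used only to show that $P$ is zero-seeded. That argument still works if they follow any zero-seeded binary table of span at most $s$. At most $4t\,2^{2m}$ of the $2^{8m+14}$ contexts are legal, and $m$ can be increased by adding unused letters to $\Gamma$. So every zero-seeded binary table, once written with a large enough span, can be made as hard as $P^*$ by changing an arbitrarily small fraction of its entries.
\end{remark}

%=================================================================
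\section{Future work}\label{sec:fut}

Several questions remain open.

\medskip
\noindent\textbf{P1.} What is the least span of a hard binary table? What is the least alphabet size of a hard table of span one?

\medskip
\noindent\textbf{P2.} Can the three queries in Theorem~\ref{thm:main} be replaced by one? It would suffice to control where the tour first enters the layer.

\medskip
\noindent\textbf{P3.} Is a typical complete table of large span hard? Assuming $\mathsf{P}\ne\PSPACE$, is it decidable whether a given table has a polynomial-time successor rule?

\medskip
\noindent\textbf{P4.} Is there a successor rule for Latin tables that runs in time polynomial in both $n$ and $k$, when the table is part of the input?

\begin{thebibliography}{99}

\bibitem{best}
T.~van Aardenne-Ehrenfest and N.~G. de~Bruijn.
Circuits and trees in oriented linear graphs.
\emph{Simon Stevin}, 28:203--217, 1951.

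\bibitem{opp}
A.~Alhakim.
A simple combinatorial algorithm for de Bruijn sequences.
\emph{Amer. Math. Monthly}, 117(8):728--732, 2010.

\bibitem{span}
A.~Alhakim.
Spans of preference functions for de Bruijn sequences.
\emph{Discrete Appl. Math.}, 160(7--8):992--998, 2012.

\bibitem{amram}
G.~Amram, Y.~Ashlagi, A.~Rubin, Y.~Svoray, M.~Schwartz, and G.~Weiss.
An efficient shift rule for the prefer-max De Bruijn sequence.
\emph{Discrete Math.}, 342:226--232, 2019.

\bibitem{bals}
B.~Bals, S.~van Krieken, S.~P. Pissis, L.~Stougie, and H.~Verbeek.
When is string reconstruction using de Bruijn graphs hard?
arXiv:2508.03433, 2025.

\bibitem{cef}
Z.~Chang, M.~F. Ezerman, and A.~A. Fahreza.
On greedy algorithms for binary de Bruijn sequences.
arXiv:1902.08744, 2019.

\bibitem{cfl}
S.~A. Cook, Y.~Filmus, and D.~T.~M. L\^e.
The complexity of the comparator circuit value problem.
\emph{ACM Trans. Comput. Theory}, 6(4), 2014. arXiv:1208.2721.

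\bibitem{eldert}
C.~Eldert, H.~Gray, H.~Gurk, and M.~Rubinoff.
Shifting counters.
\emph{AIEE Trans.}, 77:70--74, 1958.

\bibitem{fred}
H.~Fredricksen.
Generation of the Ford sequence of length $2^n$, $n$ large.
\emph{J. Combin. Theory Ser. A}, 12(1):153--154, 1972.

\bibitem{fm}
H.~Fredricksen and J.~Maiorana.
Necklaces of beads in $k$ colors and $k$-ary de Bruijn sequences.
\emph{Discrete Math.}, 23:207--210, 1978.

\bibitem{golomb}
S.~W. Golomb.
\emph{Shift Register Sequences}.
Aegean Park Press, 1981.

\bibitem{jiang}
Y.~Jiang.
A relation between sequences generated by Golomb's preference algorithm.
\emph{Des. Codes Cryptogr.}, 91(1):285--291, 2023.

\bibitem{ko}
J.~Kari and N.~Ollinger.
Periodicity and immortality in reversible computing.
In \emph{Proc. MFCS}, pages 419--430, 2008.

\bibitem{krr}
T.~Kociumaka, J.~Radoszewski, and W.~Rytter.
Efficient ranking of Lyndon words and decoding lexicographically minimal de Bruijn sequence.
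\emph{SIAM J. Discrete Math.}, 30(4):2027--2046, 2016.

\bibitem{lmt}
K.-J. Lange, P.~McKenzie, and A.~Tapp.
Reversible space equals deterministic space.
\emph{J. Comput. System Sci.}, 60(2):354--367, 2000.

\bibitem{martin}
M.~H. Martin.
A problem in arrangements.
\emph{Bull. Amer. Math. Soc.}, 40(12):859--864, 1934.

\bibitem{ms}
E.~W. Mayr and A.~Subramanian.
The complexity of circuit value and network stability.
\emph{J. Comput. System Sci.}, 44(2):302--323, 1992.

\bibitem{mm}
C.~Moore and J.~Machta.
Internal diffusion-limited aggregation: parallel algorithms and complexity.
\emph{J. Stat. Phys.}, 99:661--690, 2000.

\bibitem{pddk}
V.~B. Priezzhev, D.~Dhar, A.~Dhar, and S.~Krishnamurthy.
Eulerian walkers as a model of self-organized criticality.
\emph{Phys. Rev. Lett.}, 77:5079--5082, 1996.

\bibitem{rw}
A.~Rubin and G.~Weiss.
Mapping prefer-opposite to prefer-one de Bruijn sequences.
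\emph{Des. Codes Cryptogr.}, 85(3):547--555, 2017.

\bibitem{ssa}
E.~Sala, J.~Sawada, and A.~Alhakim.
Efficient constructions of the Prefer-same and Prefer-opposite de Bruijn sequences.
arXiv:2010.07960, 2020.

\bibitem{trees}
J.~Sawada, J.~Sears, A.~Trautrim, and A.~Williams.
Concatenation trees: a framework for efficient universal cycle and de Bruijn sequence constructions.
arXiv:2308.12405, 2023.

\bibitem{dtk}
P.~de la Torre and C.~P. Kruskal.
Fast parallel algorithms for all-sources lexicographic search and path-algebra problems.
\emph{J. Algorithms}, 19(1):1--24, 1995.

\bibitem{williams}
R.~R. Williams.
Simulating time with square-root space.
In \emph{Proc. STOC}, 2025.

\bibitem{xie}
S.~Xie.
Notes on de Bruijn sequences.
\emph{Discrete Appl. Math.}, 16(2):157--177, 1987.

\end{thebibliography}

\end{document}
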